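\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{{\mathbb R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Capacity and scalar curvature on open handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that if an open handlebody has a complete metric whose scalar curvature is
nonnegative near infinity, then its genus is at most one. This is a theorem of Lott, with the
hypothesis on area growth removed. The proof uses harmonic functions on compact domains.
\end{abstract}


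\maketitle

\section{Introduction} \label{sect1}

By an open handlebody of genus $g$ we mean the interior $M$ of a closed regular neighborhood
$\overline{M} \subset \R^3$ of a wedge of $g$ circles. Both $\R^3$ and $S^1 \times \R^2$,
the cases $g=0$ and $g=1$, carry complete metrics with scalar curvature $R \ge 0$. Gromov asked
whether these are the only such cases \cite[Section 3.10.2]{Gromov}.

Chodosh, Lai and Xu showed that they are if the metric has bounded geometry \cite{CLX}.
Yan and Zhu assumed instead a lower Ricci bound, along with decay of the Green function when
there is one \cite{Yan-Zhu}. You and Zhang then settled the question for all complete metrics
with $R \ge 0$ everywhere \cite{You-Zhang}.

Lott considered complete metrics for which $R \ge 0$ is only required off a compact set.
Write $A(r)$ for the infimal area of closed connected embedded surfaces that avoid the $r$-ball
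around a basepoint and are homologous, in a collar, to $\partial \overline{M}$. Using $\mu$-bubbles,
he proved that $g \le 1$ whenever $\liminf_{r \to \infty} r^{-2} A(r) < \frac{12}{\pi}$
\cite[Theorem 1]{Lott}. We give an elementary proof of his theorem, in which no condition on $A(r)$
is needed.

\begin{theorem} \label{thm1}
If an open handlebody $M$ of genus $g$ carries a complete Riemannian metric with $R \ge 0$ on the
complement of a compact set, then $g \le 1$.
\end{theorem}

The idea is that if $g \ge 2$, then the capacity of a fixed core of $M$, relative to a growing domain,
decreases at a definite rate and so becomes negative. Curvature enters only through the following
inequality for compact manifolds.

\begin{theorem} \label{thm2}
Let $W$ be a compact Riemannian $3$-manifold with $R \ge 0$, whose boundary is a disjoint union of
closed surfaces $\partial_0 W$ and $\partial_1 W$. Let $u : W \to [0,1]$ be a harmonic function that equals
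$0$ on $\partial_0 W$ and $1$ on $\partial_1 W$. Suppose that $\chi(u^{-1}(t)) \le -2$ for each regular value
$t \in (0,1)$. Then
\begin{equation} \label{1.1}
\int_{\partial_0 W} |\nabla u|^2 \: dA \cdot \int_{\partial_1 W} |\nabla u|^2 \: dA \ \ge \ \frac{\pi^2}{9}.
\end{equation}
\end{theorem}

None of the manifolds in Theorem \ref{thm2} need be connected.

The closest earlier argument is that of You and Zhang \cite{You-Zhang}, and we take our overall plan from it.
They exhaust $M$ by filled sublevel sets, bound a boundary integral of $|\nabla G|^2$ from below for the
Dirichlet Green function $G$, and apply Hadamard's variational formula.
The level set computation behind Theorem \ref{thm2} is due to Stern \cite{Stern}; see Munteanu and Wang
\cite{MW} for its application to integrals of $|\nabla u|^2$ over level sets. The device of strengthening
such an inequality by a harmonic conformal factor was used by Miao \cite{Miao}, following Bray \cite{Bray}.
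The degree argument in Section \ref{sect2} is as in \cite{CLX,Lott}.

Section \ref{sect2} deduces Theorem \ref{thm1} from Theorem \ref{thm2}, which is proved in
Section \ref{sect3}. In Section \ref{sect4} we compare the proof with the earlier ones.

\section{Proof of Theorem \ref{thm1}} \label{sect2}

Suppose that $g \ge 2$. Choose a compact handlebody $M_0 \subset M$, with boundary $S$ of genus $g$, so that
$E = M - \operatorname{int}(M_0)$ is diffeomorphic to $[0,\infty) \times S$ and has $R \ge 0$.
By completeness, there is a smooth proper function $\rho : M \to [0,\infty)$ with $|\nabla \rho| \le 1$;
one smooths half of the distance from a point \cite{Greene-Wu}. Fix a regular value
$r_0 > \max_{M_0} \rho$. In what follows, $r$ and $s$ are regular values of $\rho$ in $[r_0, \infty)$.

As $M$ has one end, exactly one of the finitely many components of $\{\rho > r\}$ is unbounded. Call it $U_r$
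and put
\begin{itemize}
\item $S_r = \partial U_r \subset \rho^{-1}(r)$,
\item $W_r = E - U_r$, a compact manifold with boundary $S \sqcup S_r$, and
\item $u_r : W_r \to [0,1]$ to be the harmonic function that is $1$ on $S$ and $0$ on $S_r$.
\end{itemize}
We extend $u_r$ by zero to a Lipschitz function on $E$. If $s < r$ then $\overline{U_r} \subset U_s$.
Hence $W_s \subset W_r$, and any path from $W_s$ to $S_r$ meets $S_s$. Since $|\nabla \rho| \le 1$, this gives
\begin{equation} \label{2.1}
\dist(W_s, S_r) \ge r-s.
\end{equation}

We first check that Theorem \ref{thm2} applies to $u_r$. Let $t \in (0,1)$ be a regular value of $u_r$.
The level set $u_r^{-1}(t)$ is nonempty, as $E$ is connected. Let $C$ be any component of it.
Because $M \subset \R^3$, the closed surface $C$ separates $M$ into two sides. If the connected sets
$M_0$ and $\overline{U_r}$ were on the same side, then the other side would be a domain in $W_r$ with
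boundary $C$. By the maximum principle $u_r$ would be constant there, which contradicts the regularity of $t$.
So they are on opposite sides, and $C \cup S$ bounds a compact region in $E$. The projection $C \to S$
therefore has degree $\pm 1$, and by Poincar\'e duality it induces an injection
$\HH^1(S; \R) \to \HH^1(C; \R)$. Thus $\chi(C) \le \chi(S) \le -2$, and so $\chi(u_r^{-1}(t)) \le -2$.

The maximum principle also gives $u_{r_0} \le u_r \le 1$ on $W_{r_0}$, with equalities on $S$. Hence
$|\nabla u_r| \le |\nabla u_{r_0}|$ on $S$. By Theorem \ref{thm2}, there is a $c > 0$, independent of $r$, so that
\begin{equation} \label{2.2}
\int_{S_r} |\nabla u_r|^2 \: dA \ge c,
\end{equation}
where the gradient is taken from within $W_r$.

Now consider the capacity $\capa(r) = \int_{W_r} |\nabla u_r|^2 \dvol$. If $s < r$ then $u_s - u_r$ vanishes on
$\partial W_r$. As $u_r$ is harmonic, $\nabla (u_s - u_r)$ is orthogonal to $\nabla u_r$ in $L^2(W_r)$. Therefore
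\begin{equation} \label{2.3}
\capa(s) - \capa(r) = \int_{W_r} |\nabla (u_s - u_r)|^2 \dvol \ge \int_{W_r - W_s} |\nabla u_r|^2 \dvol.
\end{equation}
By (\ref{2.1}), the set $W_r - W_s$ contains the open $(r-s)$-neighborhood of $S_r$ in $W_r$.
Keeping $r$ fixed, we obtain
\begin{equation} \label{2.4}
\liminf_{s \to r^-} \frac{\capa(s) - \capa(r)}{r-s} \ge \int_{S_r} |\nabla u_r|^2 \: dA \ge c.
\end{equation}
By (\ref{2.3}), we can extend $\capa$ to a nonincreasing function on $[r_0, \infty)$. It is differentiable almost
everywhere, and Sard's theorem and (\ref{2.4}) show that $\capa^\prime \le -c$ almost everywhere.
Monotonicity then gives
\begin{equation} \label{2.5}
0 \le \capa(r) \le \capa(r_0) + \int_{r_0}^r \capa^\prime(x) \: dx \le \capa(r_0) - c(r - r_0).
\end{equation}
This is false for large $r$, so $g \le 1$. \qed

\section{Proof of Theorem \ref{thm2}} \label{sect3}

Put $w_i = \int_{\partial_i W} |\nabla u|^2 \: dA$. We first bound the sum $w_0 + w_1$ from below.
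A conformal change will turn this into a bound on the product.

Put $f = |\nabla u|$ and, for $\epsilon > 0$, put $f_\epsilon = \sqrt{f^2 + \epsilon}$.
The function $u(1-u)$ is nonnegative and has Laplacian $-2f^2$. On $\partial W$ it vanishes and has outward
normal derivative $-f$. By Green's identity,
\begin{equation} \label{3.1}
\int_W u(1-u) \, \triangle f_\epsilon \dvol
= \int_{\partial W} f f_\epsilon \: dA - 2 \int_W f^2 f_\epsilon \dvol
\le \int_{\partial W} f f_\epsilon \: dA.
\end{equation}
The Bochner formula reads
\begin{equation} \label{3.2}
f_\epsilon \triangle f_\epsilon = |\nabla^2 u|^2 - |df_\epsilon|^2 + \Ric(\nabla u, \nabla u),
\qquad \text{where } df_\epsilon = \nabla^2 u \left( \frac{\nabla u}{f_\epsilon}, \, \cdot \, \right).
\end{equation}
Choose $\Lambda \ge 0$ with $\Ric \ge - \Lambda$ on $W$. Since $|df_\epsilon| \le |\nabla^2 u|$, we have
$\triangle f_\epsilon \ge - \Lambda f$. In particular, $\triangle f_\epsilon$ is nonnegative where $f = 0$,
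and is bounded below uniformly in $\epsilon$. We can thus discard the set $\{f = 0\}$ from the left-hand side of
(\ref{3.1}) and apply Fatou's lemma as $\epsilon \to 0$, to get
\begin{equation} \label{3.3}
\int_{\{f > 0\}} u(1-u) \, \triangle f \dvol \le w_0 + w_1.
\end{equation}

On $\{f > 0\}$, put $\nu = \nabla u / f$. Let $\II$, $H$ and $K$ be the second fundamental form, mean curvature
and Gauss curvature of the level sets of $u$. As $df = \nabla^2 u(\nu, \cdot)$, and the tangential part of
$\nabla^2 u$ is $f \, \II$, we have $|\nabla^2 u|^2 - |df|^2 \ge f^2 |\II|^2$. Then (\ref{3.2}) with
$\epsilon = 0$, followed by the Gauss equation, gives
\begin{equation} \label{3.4}
\frac{\triangle f}{f} \ge |\II|^2 + \Ric(\nu, \nu) = \frac12 \left( R + |\II|^2 + H^2 \right) - K \ge - K.
\end{equation}
Because $\triangle f / f \ge - \Lambda$, the coarea formula applies to the integral in (\ref{3.3}).
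Almost every $t \in (0,1)$ is a regular value of $u$, and for such $t$ the Gauss-Bonnet theorem gives
$- \int_{u^{-1}(t)} K \: dA \ge 4 \pi$. Hence
\begin{equation} \label{3.5}
w_0 + w_1 \ge \int_0^1 t(1-t) \int_{u^{-1}(t)} \frac{\triangle f}{f} \: dA \: dt
\ge 4 \pi \int_0^1 t(1-t) \: dt = \frac{2\pi}{3}.
\end{equation}

Now let $h$ denote the metric on $W$. Given $\lambda > 0$, put
\begin{equation} \label{3.6}
\phi = u + \lambda (1-u), \qquad \widetilde{h} = \phi^4 h, \qquad \widetilde{u} = \frac{u}{\phi}.
\end{equation}
Then $\phi$ is positive and harmonic, and $d\widetilde{u} = \lambda \phi^{-2} du$. It follows that
\begin{equation} \label{3.7}
\widetilde{R} = \phi^{-5} (R \phi - 8 \triangle \phi) \ge 0, \qquad
\widetilde{\triangle} \widetilde{u} = \phi^{-6} \dive (\phi^2 \nabla \widetilde{u})
= \lambda \phi^{-6} \triangle u = 0.
\end{equation}
Also, $\widetilde{u}$ is the composition of $u$ with an increasing diffeomorphism of $[0,1]$, so it has the same
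boundary values and the same regular level sets. Thus (\ref{3.5}) holds for $(W, \widetilde{h}, \widetilde{u})$.
On a surface, the density $|d\widetilde{u}|^2 \, dA$ is the same for $\widetilde{h}$ as for $h$.
Since $d\widetilde{u} = \lambda^{-1} du$ along $\partial_0 W$ and $d\widetilde{u} = \lambda \, du$ along
$\partial_1 W$, we conclude that
\begin{equation} \label{3.8}
\lambda^{-2} w_0 + \lambda^2 w_1 \ge \frac{2\pi}{3}.
\end{equation}
The infimum of the left-hand side over $\lambda > 0$ is $2 \sqrt{w_0 w_1}$, and (\ref{1.1}) follows. \qed

\section{Discussion} \label{sect4}

The proof in \cite{Lott} rests on the existence and regularity of $\mu$-bubbles, and so on geometric measure
theory. The stability inequality for a $\mu$-bubble in a band of width comparable to $r$ has an error of
order $r^{-2}$ times the area, which accounts for the hypothesis on $A(r)$. Above, the only equation that has to be
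solved is the linear Dirichlet problem on a smooth compact domain, and there is no such error to control.

The proof in \cite{You-Zhang} varies the Robin constant of a Green function. That constant is only bounded
when $M$ is nonparabolic, so a parabolic metric is first deformed, using a theorem of Kazdan and an Evans
potential. A capacity is always nonnegative, so we do not have to distinguish cases. Two further steps are
shortened. The conformal change (\ref{3.6}) replaces a Riccati comparison across critical levels. The identity in
(\ref{2.3}) supplies the one side of Hadamard's formula that is needed, without a Morse exhaustion or
differentiable dependence of $u_r$ on $r$.

Finally, Theorem \ref{thm1} shows that the end obstruction discussed in \cite[Section 4]{Lott} does exist.
Namely, if $V$ is a closed connected surface, then $[0,\infty) \times V$ has a complete metric with $R \ge 0$ if
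and only if $\chi(V) \ge 0$. In one direction, one takes a product metric. In the other, one passes to the orientation
cover if necessary, attaches a handlebody along $\{0\} \times V$, extends the metric over it in any way and applies
Theorem \ref{thm1}.

\end{document}
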